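# A short proof of Coman's theorems on upper level sets of Lelong numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a positive closed current of bidimension $(1,1)$ and unit mass on $\mathbb P^n$. Coman described the sets where the Lelong numbers of $T$ exceed $2/3$, $1/2$ and, for $n=2$, $2/5$. We give a short proof of these results, using one integration by parts, quadrics through five points, and the choice of a line or conic of largest weight in $T$. The proof works in every dimension, and so also answers a question of Heffers.

## 1. Introduction

Let $\omega$ be the Fubini–Study form on $\mathbb P^n$, normalized so that lines have area $1$. We take $n\ge2$, the case $n=1$ being trivial. Throughout, $T$ and $R$ denote positive closed currents of bidimension $(1,1)$ on $\mathbb P^n$. We write $\|R\|=\int R\wedge\omega$ for the mass and $\nu(R,p)$ for the Lelong number at $p$. A *conic* is a smooth plane conic or a union of two lines, which may be skew if $n\geq 3$.

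**Theorem.** *Let $\|T\|=1$ and $V_\alpha=\{p\in\mathbb P^n:\nu(T,p)>\alpha\}$.*

- **(a)** *If $\alpha\ge 2/3$, then $V_\alpha$ is contained in a line.*
- **(b)** *If $\alpha\ge 1/2$, then $|V_\alpha\setminus L|\le1$ for some line $L$.*
- **(c)** *If $\alpha\ge 2/5$, then $|V_\alpha\setminus C|\le1$ for some conic $C$.*
- **(d)** *If $V_\alpha$ is infinite, the curves in (b) and (c) can be chosen to contain $V_\alpha$.*
- **(e)** *A line or smooth conic either lies in $V_\alpha$ or meets it in an at most countable set.*

This contains Theorems 1.1 and 1.2 of Coman [C] in full. Indeed, applying (e) to the components of the curves in (a) and (d) gives his lists:

- For $\alpha\ge2/3$, the set $V_\alpha$ is a line or an at most countable subset of a line.
- For $\alpha\ge1/2$, it is a line, a countable subset of a line, or a finite set as in (b).
- For $\alpha\ge2/5$, it is a conic, the union of a line and an at most countable subset of a line, a countable subset of a conic, or a finite set as in (c).

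Examples in [C] show that the three thresholds are sharp.

**Previous work.** Coman proved the statements about $2/3$ and $1/2$ for all $n$, and those about $2/5$ for $n=2$. The difficult part is (c). For it he constructs plurisubharmonic functions from pencils of cubics, and of quartics with three assigned double points. This requires a case analysis of configurations of seven and eight points, followed by a further case analysis to reduce to those configurations. His proof also uses Siu's analyticity theorem, Demailly's comparison theorem and results of Coman–Nivoche [CN].

Coman and Truong [CT] obtained versions for higher bidimension, including another proof of (a). The later papers [CT, H1, H2, KY] use Coman's $2/5$ theorem as an input, and I know of no other proof of it. For $n\geq3$, statement (c) was proved when $|V_{2/5}|>37$ in [CT, Theorem 3.3], using Meo's transform and Demailly's regularization theorem. It also follows from [H2, Theorem 1.2] when $V_{2/5}$ contains four collinear points. Heffers asked at the end of [H2] whether it always holds.

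**What is new.** One extremal choice replaces the cubics, the quartics and the analysis of seven- and eight-point sets. Among the lines through three points of $V_\alpha$ and the smooth conics through five, we take one of largest weight in $T$. If (c) failed, five suitable points would produce a heavier one. The argument does not depend on $n$, so it answers Heffers's question affirmatively. It uses none of the theorems just mentioned.

Some ingredients have precedents. Lemma 1 is a variant of [C, Proposition 2.1] that allows a base locus of positive dimension. We prove it directly, with a truncation modelled on Demailly's proof of his comparison theorem. Subtracting curves from a current before applying a Bézout inequality is done in [CT, H2, KY]. The short deductions of (a), (b) and (d) follow the outline of [C].

**Standard facts.** We use two textbook facts about currents.

**(F1)** [D, Ch. III, §§4–5] Let $z$ be affine coordinates centred at $p$. Then $(\log|z|)R$ has locally finite mass, and $dd^c\big((\log|z|)R\big)$ is a positive measure whose mass at $p$ is $\nu(R,p)$. Here $dd^c=\frac i\pi\partial\bar\partial$. This is one of the usual definitions of the Lelong number, and it is linear in $R$. If $\Gamma$ is a smooth algebraic curve, then $\|[\Gamma]\|=\deg\Gamma$, and $\nu([\Gamma],\cdot)$ equals $1$ on $\Gamma$ and $0$ elsewhere.

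**(F2)** [D, Ch. III, §2: the Skoda–El Mir and support theorems] The current $R$ has no mass on finite sets. If $\Gamma$ is an irreducible curve, then $\mathbf 1_\Gamma R=w_R(\Gamma)[\Gamma]$ for a constant $w_R(\Gamma)\ge0$.

We call $w_R(\Gamma)$ the *weight* of $\Gamma$ in $R$. By (F2), for distinct irreducible curves $\Gamma_1,\dots,\Gamma_k$, the current
$$R-\sum_j w_R(\Gamma_j)[\Gamma_j]$$
is positive and closed, and has no mass on $\bigcup_j\Gamma_j$. In particular, $\sum_j w_R(\Gamma_j)\le\|R\|$.

## 2. Three lemmas

**Lemma 1.** *Let $Z\subset\mathbb P^n$ be the common zero set of homogeneous polynomials $F=(F_1,\dots,F_k)$ of degree $m$. If $R$ has no mass on $Z$, then for every finite set $S\subset Z$,*
$$\sum_{p\in S}\nu(R,p)\le m\|R\|.$$

*Proof.* Choose a smooth real function $g$ on $\mathbb P^n\setminus S$ which, near each $p\in S$, equals $\log|z|$ in affine coordinates centred at $p$. By (F1), $dd^c(gR)$ is a finite signed measure with mass $\nu(R,p)$ at each $p\in S$. Its total mass is $0$, since it is exact. Off $S$ it equals $R\wedge dd^cg$, so it has no mass on $Z\setminus S$. Hence
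$$\int_{\mathbb P^n\setminus Z}R\wedge dd^cg=-\sum_{p\in S}\nu(R,p),\tag{1}$$
and the integral converges absolutely.

Put $\psi([x])=\log\big(|F(x)|/|x|^m\big)$. Off $Z$, this function is smooth and $dd^c\psi\ge-m\omega$. Fix $0<t<1$ and put $v=\psi-tg$. Then $v$ tends to $-\infty$ at every point of $Z$. This is clear on $Z\setminus S$. Near a point of $S$ we have $\psi\le g+O(1)$, and so $v\le(1-t)g+O(1)$.

Take a smooth convex function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. For each $M>0$, the function $\chi(v+M)$ vanishes near $Z$, so it extends smoothly to $\mathbb P^n$. By convexity, off $Z$,
$$dd^c\chi(v+M)\ \ge\ \chi'(v+M)\,dd^cv\ \ge\ -\chi'(v+M)\,(m\omega+t\,dd^cg).$$
Since $R$ is closed, $\int R\wedge dd^c\chi(v+M)=0$. Since $R$ is positive, it follows that
$$\int_{\mathbb P^n\setminus Z}\chi'(v+M)\;R\wedge(m\omega+t\,dd^cg)\ \ge\ 0.$$
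Let $M\to\infty$. Dominated convergence and (1) give $m\|R\|-t\sum_{p\in S}\nu(R,p)\ge0$. Now let $t\to1$. ∎

Given a set $A\subset\mathbb P^n$, call a curve *$A$-rich* if it is a line containing at least three points of $A$, or a smooth conic containing at least five. For a finite set $S$, define the *excess*
$$e_S(R)=\sum_{p\in S}\nu(R,p)-2\|R\|.$$
It is linear in $R$. If $\Gamma$ is a line or a smooth conic, then
$$e_S([\Gamma])=|S\cap\Gamma|-2\deg\Gamma,$$
which is positive exactly when $\Gamma$ is $S$-rich.

**Lemma 2.** *If $|S|\le5$ and $R$ has no mass on any $S$-rich curve, then $e_S(R)\le0$.*

*Proof.* Let $Z$ be the common zero set of the quadratic forms vanishing on $S$. We first show that $Z$ lies in a finite union of lines and smooth conics.

If $S$ lies in a plane, it lies on a conic in that plane. This conic is cut out in $\mathbb P^n$ by quadratic forms, namely its own equation and the squares of the linear equations of the plane. Hence it contains $Z$.

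Otherwise, $S$ contains the vertices of a tetrahedron. Suppose $x$ is on no line joining two points of $S$. The four face planes have no common point, so one of them, $\Pi$, misses $x$. The at most two points of $S\setminus\Pi$ lie on a line $\ell$ missing $x$. Take linear forms vanishing on $\Pi$ and on $\ell$ respectively, but not at $x$. Their product shows that $x\notin Z$. So $Z$ lies in the union of the lines joining points of $S$.

In both cases $Z\subset\bigcup_j\Gamma_j$ for finitely many distinct lines and smooth conics $\Gamma_j$. Write $R=R'+\sum_j w_R(\Gamma_j)[\Gamma_j]$. Lemma 1 with $m=2$ gives $e_S(R')\le0$. For each $j$, the hypothesis gives $w_R(\Gamma_j)=0$ or $e_S([\Gamma_j])\le0$. Hence $e_S(R)\le0$. ∎

A *quadrangle* is a set of four points, no three of which are collinear. It need not lie in a plane. We write $xy$ for the line through $x$ and $y$; the sides of a triangle are full lines.

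**Lemma 3.** *If $W\subset\mathbb P^n$ contains no quadrangle, then $|W\setminus L|\le1$ for some line $L$.*

*Proof.* We may assume that $W$ contains non-collinear points $a,b,c$. Every other point of $W$ then lies on a side of the triangle $abc$. If two of these other points lay on different sides, say $x\in ab$ and $y\in ac$, then $\{b,c,x,y\}$ would be a quadrangle. So they all lie on one side, which we take as $L$. ∎

## 3. Proof of the theorem

Write $V=V_\alpha$ and $w=w_T$.

### Parts (a) and (b)

If $S$ is a non-collinear triple or a quadrangle, there is no $S$-rich curve. Lemma 2 then gives $\sum_{p\in S}\nu(T,p)\le2$. So for $\alpha\ge2/3$ the set $V$ contains no non-collinear triple, which is (a). For $\alpha\ge1/2$ it contains no quadrangle, and Lemma 3 gives (b).

### Part (c)

We may assume $|V|\ge5$, since any four points lie on two lines. As $\alpha\ge2/5$, every five-point set $S\subset V$ has $e_S(T)>0$. By Lemma 2, there is an $S$-rich curve for every such $S$. In particular, $V$-rich curves exist.

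**Choose a $V$-rich curve $\Gamma$ of largest weight $w(\Gamma)$.** This is possible because, for each $\delta>0$, at most $1/\delta$ curves have weight at least $\delta$.

**Claim.** *There is no quadrangle $K\subset V$ with $|K\cap\Gamma|=2\deg\Gamma-2$.*

*Proof.* Suppose $K=\{a,b,c,d\}$ is one. Its *diagonal points* are $ab\cap cd$, $ac\cap bd$ and $ad\cap bc$. They exist only if $K$ lies in a plane. In that case, in suitable coordinates on the plane, $K=\{[1:\pm1:\pm1]\}$ and the diagonal points are the three coordinate points. So they are not collinear and do not belong to $K$.

The curve $\Gamma$ contains at most two diagonal points. If $\Gamma$ is a line, we have just seen this. If $\Gamma$ is a smooth conic, with $K\cap\Gamma=\{a,b\}$ say, then it contains no third point of $ab$, so it misses $ab\cap cd$.

Since $\Gamma$ is $V$-rich, it contains at least three points of $V\setminus K$. Choose one, $p$, which is not a diagonal point, and put $S=K\cup\{p\}$. Then
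$$e_S([\Gamma])=-1.$$

The point $p$ lies on at most one of the six lines joining points of $K$, so $S$ contains at most one collinear triple. At most one smooth conic passes through five points, and none does if three of them are collinear. Therefore the $S$-rich curve, which we know exists, is unique. Call it $\Gamma'$. It is a line containing exactly three points of $S$, or a smooth conic containing all five. Thus
$$e_S([\Gamma'])=1,$$
and in particular $\Gamma'\ne\Gamma$.

The positive closed current $R=T-w(\Gamma)[\Gamma]-w(\Gamma')[\Gamma']$ has no mass on $\Gamma'$, so $e_S(R)\le0$ by Lemma 2. Hence
$$0<e_S(T)=e_S(R)-w(\Gamma)+w(\Gamma')\le w(\Gamma')-w(\Gamma).$$
But $\Gamma'$ is $V$-rich, so this contradicts the choice of $\Gamma$. ∎

If $\Gamma$ is a line, the Claim says that $V\setminus\Gamma$ contains no quadrangle. Lemma 3 gives a line $L$ with $|V\setminus(\Gamma\cup L)|\le1$, as required.

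If $\Gamma$ is a smooth conic, we show that $|V\setminus\Gamma|\le1$. Suppose $q_1,q_2$ are distinct points of $V\setminus\Gamma$. The line $q_1q_2$ meets $\Gamma$ in at most two points, so we can choose three points of $V\cap\Gamma$ off this line. They form a triangle, and each $q_i$ lies on at most one of its sides. Hence two of its vertices, $p_1$ and $p_2$, span a side missing both $q_1$ and $q_2$. Then $\{p_1,p_2,q_1,q_2\}$ is a quadrangle, contrary to the Claim. This proves (c).

### Parts (e) and (d)

Now let $\Gamma$ be any line or smooth conic, and put $R=T-w(\Gamma)[\Gamma]$. On $\Gamma$ we have $\nu(T,\cdot)=w(\Gamma)+\nu(R,\cdot)$. Since $\Gamma$ is cut out by quadratic forms, Lemma 1 gives $\sum_{p\in\Gamma}\nu(R,p)\le2$. Therefore
$$V\cap\Gamma\ \text{ is }\ \begin{cases}\text{all of }\Gamma&\text{if }w(\Gamma)>\alpha,\\ \text{at most countable}&\text{if }w(\Gamma)=\alpha,\\ \text{finite}&\text{if }w(\Gamma)<\alpha.\end{cases}\tag{2}$$
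This proves (e).

Finally, suppose that $V$ is infinite and $\alpha\ge2/5$. By (c), we can choose $\Gamma$ with $V\cap\Gamma$ infinite. By (b), we can take it to be a line if $\alpha\ge1/2$. Then $w(\Gamma)\ge\alpha$ by (2). Every $p\in V\setminus\Gamma$ satisfies
$$\alpha<\nu(T,p)=\nu(R,p)\le\|R\|\le1-\alpha\deg\Gamma,$$
where $\nu(R,p)\le\|R\|$ is Lemma 1 with $Z=\{p\}$ and $m=1$. If $\alpha\ge1/2$ or $\deg\Gamma=2$, this is impossible, so $V\subset\Gamma$.

In the remaining case, $\alpha<1/2$, $\Gamma$ is a line and $\|R\|\le3/5$. A non-collinear triple $S\subset V\setminus\Gamma$ would have $e_S(R)>3\cdot\frac25-2\cdot\frac35=0$, contrary to Lemma 2. So $V\setminus\Gamma$ lies on a line, and $V$ lies on a conic. This proves (d) and completes the proof. ∎
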